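# Non-vanishing of cyclotomic Greenberg $p$-adic $L$-functions of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an elliptic curve over $\mathbb Q$ and $p$ an odd prime of good reduction. Burungale, Skinner, Tian and Wan leave open whether the Greenberg $p$-adic $L$-function of $E$ over an imaginary quadratic field $L$ is non-zero on the cyclotomic line. We show that it is non-zero for infinitely many $L$, whatever the rank of $E$, provided the conductor is not a square. We also bound the number of exceptional $L$ for which the twist $E^L$ has analytic rank one. Granting the recently announced Goldfeld conjecture and rank one BSD formula, and under a mild condition on $E[2]$, we deduce non-vanishing for almost all $L$ such that $E^L$ has root number $-1$, and for almost all $L$ when $E$ has analytic rank one. New cases of the cyclotomic Greenberg main conjecture follow.

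## 1. Introduction

The zeta element of an elliptic curve $E$ over an imaginary quadratic field $L$, constructed in [BSTW], satisfies a reciprocity law at each prime above $p$. On the cyclotomic line one law gives the product of the $p$-adic $L$-functions of $E$ and $E^L$, which is non-zero by Rohrlich's theorem. The other gives the cyclotomic Greenberg $p$-adic $L$-function. This function interpolates no classical $L$-value, and its non-vanishing is recorded as an open problem in [BSTW, Rem. 9.13(iii)].

The cases verified in [BSTW] are those in which a Heegner point makes the value at the trivial character non-zero. Here we treat families in which that value vanishes.

The problem is not solved in full: the method says nothing when $E$ and $E^L$ both have analytic rank zero. The results are thus a partial answer to one question of [BSTW], narrower in scope than the main theorems of that paper.

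### 1.1. Main results

Let $E/\mathbb Q$ have conductor $N$, and let $p\nmid 2N$. If $p=3$ is supersingular, assume $a_3(E)=0$. Let $\mathcal D$ be the set of negative fundamental discriminants $d$, prime to $N$, such that $p$ splits in $L_d=\mathbb Q(\sqrt d)$. For $d\in\mathcal D$ put
$$\mathcal L_d=\mathcal L_p^{\mathrm{Gr,cyc}}(E_{/L_d}),\qquad X_d=X^{\mathrm{cyc}}_{\mathrm{Gr}}(E_{/L_d})$$
as in [BSTW, §9]. Thus $X_d$ is dual to the Selmer group over the cyclotomic $\mathbb Z_p$-extension of $L_d$ which is strict at one prime above $p$ and relaxed at the other.

Write $w_d$ and $r_d$ for the root number and the analytic rank of the twist $E^d$. If $r_d=1$, let $R_d$ be its Néron–Tate regulator. "Almost all $d$" means all but $o(X)$ of those with $|d|\le X$.

We sometimes impose the following condition.

**(nd)** $E(\mathbb Q)$ is infinite, and the cyclotomic $p$-adic height is non-degenerate on the kernel of $\mathrm{loc}_p$ in $H^1_f(\mathbb Q,V_pE)$.

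It holds if $E$ has analytic rank one, since the kernel is then zero.

#### Unconditional results

**Theorem 1.1.**

(a) There is $r(E,p)\in\{0,1\}$ such that $\mathcal L_d\ne0$ for every $d\in\mathcal D$ with $r_d=r(E,p)$. Under (nd) one can take $r(E,p)=0$.

(b) For $T\ge1$,
$$\#\{d\in\mathcal D:\ r_d=1,\ R_d\le T,\ \mathcal L_d=0\}\ll_{E,p}T^2 .$$

#### Density results

Consider the following two statements.

**(GF)** $r_d\le1$ for almost all $d$.

**(BSD)** The Birch and Swinnerton-Dyer formula holds for $E^d$ whenever $r_d=1$.

OpenAI [OA] has announced the BSD conjecture for all elliptic curves over $\mathbb Q$ of Selmer corank at most one. This contains (BSD), and gives (GF) in combination with Smith's theorem [Sm]. As [OA] is a recent preprint, we display both statements as hypotheses.

**Theorem 1.2.** Assume (GF) and (BSD), and that $\mathbb Q(E[2])/\mathbb Q$ is not cyclic of degree three.

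(a) $\mathcal L_d\neq0$ for almost all $d\in\mathcal D$ with $w_d=-1$.

(b) If $E$ has analytic rank one, or more generally satisfies (nd), then $\mathcal L_d\ne0$ for almost all $d\in\mathcal D$.

Part (a) puts no condition on the rank of $E$, and neither does the next result.

**Corollary 1.3.** Suppose that $N$ is not a square. Then $\mathcal L_d\ne0$ for infinitely many $d\in\mathcal D$. Under (GF) these $d$ have lower density at least $1/2$ in $\mathcal D$.

#### The Greenberg main conjecture

**Corollary 1.4.** For every $d$ for which the above results give $\mathcal L_d\neq 0$, the module $X_d$ is torsion. If moreover $p$ is ordinary, $E[p]$ is absolutely irreducible over $L_d$, and $E[p]$ is ramified at some prime exactly dividing $N$, then $\mathcal L_d$ generates its characteristic ideal, after the unramified extension of scalars in [BSTW, Conj. 9.12].

### 1.2. About the proofs

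All the twists $E^d$ are isomorphic over $\mathbb Q_p$. Their Beilinson–Kato elements therefore define lines $\ell_d$ in one local Iwasawa cohomology group of rank two, and $\mathcal L_d=0$ exactly when $\ell_d=\ell_1$.

The value of $\ell_d$ at the trivial character distinguishes $r_d=0$ from $r_d=1$. This gives Theorem 1.1(a).

When $r_d=1$, the first derivative of $\ell_d$ is the ratio of the $p$-adic height of a generator to the square of its logarithm. So all exceptional twists of rank one yield integer points on a single transcendental $p$-adic curve. That curve is stable under the duplication map of $E$, and we use this to show that it has $O(T^2)$ integer points of logarithmic height at most $T$.

Since $R_d$ has size about $|d|^{1/2}$, the bound $O(T^2)$ is exactly borderline. A power of $\log|d|$ is gained by comparing the typical size of $L'(E^d,1)$ with that of the Tamagawa product. The condition on $E[2]$ enters here.

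### 1.3. Vistas

If $E$ and $E^d$ both have analytic rank zero, the two lines again agree at the trivial character. No rational point is then available to compute their derivatives. A full solution of the problem needs a new idea in this case.

### 1.4. Related results

For a curve of analytic rank at most one, Theorem 1.1(a) is essentially the known case, which [BSTW, §11] deduces from the Bertolini–Darmon–Prasanna formula under the Heegner hypothesis. The relation between derivatives of Iwasawa classes and heights is due to Rubin [Ru] and Perrin-Riou [PR].

The counting argument uses Schneider's auxiliary polynomials and Gelfond's passage to an irreducible factor. It belongs to the line of work begun by Bombieri and Pila [BP]. Surroca [Su] obtained a bound of the same shape, for infinitely many $T$, for general complex transcendental functions.

Section 5 adapts to central derivatives the method of Radziwiłł and Soundararajan [RS], who also weigh $L$-values against Tamagawa factors. Its first moment calculation follows Iwaniec [Iw] and Soundararajan [So].

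### 1.5. Structure of the paper

Section 2 fixes notation and recalls facts about heights. Section 3 studies the lines $\ell_d$, and Section 4 counts integer points. Section 5 bounds regulators, and Section 6 concludes.

## 2. Notation and preliminaries

### 2.1. Iwasawa cohomology

Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. Put $V=V_pE$, and let $\Lambda=\mathbb Z_p[[t]]\otimes\mathbb Q_p$ be the rational cyclotomic Iwasawa algebra. It is a principal ideal domain. A bar denotes reduction modulo $t$.

The module $H=H^1_{\rm Iw}(\mathbb Q_p,V)$ is free of rank two over $\Lambda$, and $H/tH=H^1(\mathbb Q_p,V)$. Let $H^1_f\subset H^1(\mathbb Q_p,V)$ be the line spanned by the Kummer images of local points. It is its own orthogonal complement under the Tate pairing.

For $d\in\mathcal D\cup\{1\}$, the element $\sqrt d\in\mathbb Q_p$ identifies $E^d$ with $E$ over $\mathbb Q_p$. Put
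$$H_d=H^1_{\rm Iw}(\mathbb Z[1/p],V_pE^d),\qquad S_d=H^1_f(\mathbb Q,V_pE^d).$$
We use the following results.

* $H_d$ is free of rank one, and the dual fine Selmer group of $E^d$ is torsion [Ka, Thm. 12.4].
* The Beilinson–Kato element $\mathbf z_d\in H_d$ has non-zero image in $H$. Indeed a Coleman map sends it to the $p$-adic $L$-function $L_p(E^d)$, which is non-zero by Rohrlich's theorem [BSTW, §3]. In the supersingular case we fix a sign.
* If $r_d\le1$, then $S_d=E^d(\mathbb Q)\otimes\mathbb Q_p$ has dimension $r_d$ (Gross–Zagier and Kolyvagin).

### 2.2. Heights

Fix a model $y^2=x^3+Ax+B$ of $E$ with $A,B\in\mathbb Z$, and let $z=\log$ be the logarithm of $dx/2y$. Near the origin $x=\wp(z)$. Let $\sigma(z)\in\mathbb Q[[z]]$ be the Weierstrass sigma function.

We regard $E^d(\mathbb Q)$ as a group of points of $E(\mathbb Q(\sqrt d))$ with rational $x$-coordinate. Let $h$ be the cyclotomic $p$-adic height pairing on $S_d$ attached to $\sigma$, and put $h(P)=h(P,P)$. Suppose that $P\neq0$ is close enough to the origin at $p$ and has non-singular reduction on our model at all primes. With a normalisation independent of $d$,
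$$h(P)=\log_p\big(\sigma(\log P)^2/b\big),\qquad x(P)=a/b\ \text{ in lowest terms}. \tag{2.1}$$
See [BPR, MST]. The height attached to any other splitting of the Hodge filtration of $E/\mathbb Q_p$ differs from $h$ by a constant multiple of $\log\otimes\log$. So (nd) does not depend on this choice.

**Theorem 2.1** (Rubin, Perrin-Riou). There is a linear form $\partial$ on $\{\mathbf x\in H:\bar{\mathbf x}\in H^1_f\}$, independent of $d$, with $\partial(\lambda\mathbf x)=\lambda(0)\partial(\mathbf x)$ for $\lambda\in\Lambda$, such that
$$h(\bar{\mathbf c},y)=\partial(\mathrm{loc}_p\mathbf c)\cdot\log y$$
for all $y\in S_d$ and all $\mathbf c\in H_d$ with $\bar{\mathbf c}\in S_d$.

See [Ru, §3] and [PR, §2]. There the splitting is given by a Frobenius eigenline, and $\partial$ is a constant multiple of the derivative of a Coleman map. A change of splitting changes $\partial(\mathbf x)$ by a constant multiple of $\log\bar{\mathbf x}$.

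## 3. Beilinson–Kato elements

Let $\ell_d\subset H$ be the saturation of $\mathrm{loc}_p(H_d)$. It is a direct summand of rank one, so $\bar\ell_d$ is a line in $H^1(\mathbb Q_p,V)$.

### 3.1. Connections to Greenberg $p$-adic $L$-functions

**Proposition 3.1.** For $d\in\mathcal D$ the following are equivalent:

(i) $\ell_d\ne\ell_1$;

(ii) $X_d$ is torsion;

(iii) $\mathcal L_d\ne0$.

They imply the hypothesis (nv) of [BSTW, Prop. 9.18].

*Proof.* Write $p=v\bar v$, with $\bar v$ the relaxed prime. The Iwasawa cohomology of $V$ over $L_d$ is $H_1\oplus H_d$. Its localisations at $v$ and $\bar v$ are
$$(\mathbf c,\mathbf c')\mapsto \mathrm{loc}_p\mathbf c\pm\mathrm{loc}_p\mathbf c' .$$
By Poitou–Tate duality, $X_d\otimes\mathbb Q_p$ is an extension of the dual fine Selmer group by the cokernel of $\mathrm{loc}_{\bar v}$. The former is torsion, so (i) and (ii) are equivalent.

By [BSTW, §§3, 5 and 6], the cyclotomic projection of the two-variable zeta element is a non-zero constant multiple of
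$$\mathbf z=L_p(E^d)\,\mathbf z_1+L_p(E)\,\mathbf z_d ,$$
and $\mathrm{loc}_{\bar v}\mathbf z$ lies in the kernel of the Coleman map. The second reciprocity law expresses $\mathcal L_d$ as the image of $\mathrm{loc}_{\bar v}\mathbf z$ under a logarithm map which is injective on that kernel. See the proof of [BSTW, Prop. 9.18].

If $\ell_d\neq\ell_1$, both localisations of $\mathbf z$ are non-zero. This is (nv), and it gives (iii). If $\ell_d=\ell_1$, then $\mathrm{loc}_{\bar v}\mathbf z$ lies in $\ell_1$, on which the Coleman map is injective. Hence it vanishes, and so does $\mathcal L_d$. ∎

### 3.2. The value at the trivial character

Let $\mathbf c_d$ generate $H_d$. The module $H_d/tH_d$ injects into $H^1(\mathbb Q,V_pE^d)$, so $\bar{\mathbf c}_d\ne0$. We have $H^1(\mathbb Q_q,V_pE^d)=0$ for $q\ne p$. Thus $\bar{\mathbf c}_d\in S_d$ if and only if $\mathrm{loc}_p\bar{\mathbf c}_d\in H^1_f$.

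**Lemma 3.2.**

(a) If $r_d=0$, then $\bar\ell_d\ne H^1_f$.

(b) If $E^d$ satisfies (nd), for instance if $r_d=1$, then $\bar{\mathbf c}_d\in S_d$ and $\mathrm{loc}_p\bar{\mathbf c}_d\neq0$. In particular $\bar\ell_d=H^1_f$.

*Proof.* (a) Here $S_d=0$, so $\mathrm{loc}_p\bar{\mathbf c}_d\notin H^1_f$.

(b) A rational point of infinite order spans $H^1_f$. By global reciprocity it is orthogonal to $\mathrm{loc}_p\bar{\mathbf c}_d$, so $\bar{\mathbf c}_d\in S_d$. By Theorem 2.1, $\bar{\mathbf c}_d$ is orthogonal under $h$ to the kernel of $\mathrm{loc}_p$ in $S_d$. Since it is non-zero, (nd) shows that it does not lie in that kernel. ∎

*Proof of Theorem 1.1(a).* Put $r(E,p)=0$ if $\bar\ell_1=H^1_f$, and $r(E,p)=1$ otherwise. If $r_d=r(E,p)$, Lemma 3.2 gives $\bar\ell_d\ne\bar\ell_1$, and Proposition 3.1 applies. The last assertion is Lemma 3.2(b) for $d=1$. ∎

### 3.3. The first derivative

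Call $d\in\mathcal D$ *exceptional* if $r_d=1$ and $\mathcal L_d=0$.

**Proposition 3.3.** There is $c\in\mathbb Q_p$ such that
$$h(P)=c\,(\log P)^2$$
for every exceptional $d$ and every $P\in E^d(\mathbb Q)$.

*Proof.* Fix a generator $\mathbf e$ of $\ell_1$, and let $d$ be exceptional. Then $\ell_d=\ell_1$, so $\mathrm{loc}_p\mathbf c_d=\lambda\mathbf e$ for some $\lambda\in\Lambda$. By Lemma 3.2(b), $\lambda(0)\ne0$ and $\bar{\mathbf e}$ spans $H^1_f$.

Let $P$ have infinite order, and write $\bar{\mathbf c}_d=\mu P$ with $\mu\in\mathbb Q_p^\times$. Then
$$\mu\log P=\lambda(0)\log\bar{\mathbf e},\qquad \mu\,h(P)=\lambda(0)\,\partial(\mathbf e)\log P,$$
the second equality by Theorem 2.1. Hence $h(P)/(\log P)^2=\partial(\mathbf e)/\log\bar{\mathbf e}$. The left side lies in $\mathbb Q_p$, and the right side is independent of $d$ and $P$. ∎

## 4. Integer points on a sigma curve

### 4.1. The curve

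For $c\in\mathbb Q_p$ define power series in $u=z^2$ by
$$\beta(u)=\sigma(z)^2e^{-cz^2}=u+\cdots,\qquad \alpha(u)=\wp(z)\beta(u)=1+\cdots .$$
Choose $\nu$ so large that both converge and are bounded by $1$ on the closed disc $|u|\le p^{1-\nu}$. Put
$$\mathcal C=\{(\alpha(u),\beta(u)):u\in p^\nu\mathbb Z_p\}\subset\mathbb Z_p^2 .$$

For $n\ge1$ write $\wp(nz)=\phi_n(\wp(z))/\psi_n^2(\wp(z))$ with the usual division polynomials. Let
$$[n](a,b)=\big(b^{n^2}\phi_n(a/b),\ b^{n^2}\psi_n^2(a/b)\big).$$
This is a pair of forms of degree $n^2$ with integer coefficients. The identity $\sigma(nz)^2=\psi_n^2(\wp(z))\sigma(z)^{2n^2}$ gives
$$[n](\alpha(u),\beta(u))=(\alpha(n^2u),\beta(n^2u)). \tag{4.1}$$
In particular $[n]$ preserves $\mathcal C\cap\mathbb Z^2$.

**Lemma 4.1.** If $G\in\mathbb Z[a,b]$ is non-zero, then $G(\alpha(u),\beta(u))\neq0$ as a power series.

*Proof.* Suppose not, and embed $\mathbb Q(c)$ in $\mathbb C$. Then the entire function $f(z)=\sigma(z)^2e^{-cz^2}$ is algebraic over $\mathbb C(\wp)$. So, for $z$ outside a countable set, $f$ takes finitely many values on the translates of $z$ by periods.

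Let $\omega$ be a period and $\eta$ its quasi-period. Then
$$f(z+n\omega)=f(z)\exp\big((\eta-c\omega)(2nz+n^2\omega)\big).$$
If $\eta\ne c\omega$, these values are pairwise distinct for $z$ outside a countable set. Hence $\eta=c\omega$ for every period, contrary to Legendre's relation. ∎

### 4.2. Counting

By the height of $(a,b)\in\mathbb Z^2$ we mean $\log\max(1,|a|,|b|)$.

**Proposition 4.2.** The curve $\mathcal C$ contains $O(T^2)$ integer points of height at most $T$.

*Proof.* Let $S$ be the set of these points. Take $T\ge1$ so large that the points of $[2]S$ have height at most $5T$. Let $D$ be an even integer with $168T\le D\le170T$. We suppose that $\#S>4D^2$ and derive a contradiction.

For a non-constant $G\in\mathbb Z[a,b]$, let $\|G\|$ be the logarithm of its largest coefficient in absolute value, and put
$$s(G)=T\deg G+\|G\| .$$
At an integer point $Q$ of height at most $5T$ we have
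$$|G(Q)|\le e^{7s(G)} . \tag{4.2}$$

*An auxiliary polynomial.* There are more than $D^2/2$ monomials of degree at most $D$. By Siegel's lemma, some non-zero $F\in\mathbb Z[a,b]$ with $\deg F\le D$ and $\|F\|\le3DT$ vanishes at $D^2/4$ points of $S$.

Let $G_i$ be the non-constant irreducible factors of $F$ in $\mathbb Z[a,b]$. Gelfond's inequality gives $\sum\|G_i\|\le\|F\|+2D$. Hence $\sum s(G_i)\le6DT$. Some factor $G$ therefore vanishes at $m$ points of $S$, where
$$m\ \ge\ \frac{D^2}{4}\cdot\frac{s(G)}{6DT}\ \ge\ 7s(G).$$

*Extrapolation.* The series $G(\alpha(u),\beta(u))$ is bounded by $1$ on $|u|\le p^{1-\nu}$ and has $m$ distinct zeros in $|u|\le p^{-\nu}$. By the $p$-adic Schwarz lemma it is bounded by $p^{-m}$ on the smaller disc.

So $p^m$ divides $G(Q)$ for every $Q\in\mathcal C\cap\mathbb Z^2$. Since $p^m>e^{7s(G)}$, (4.2) shows that $G$ vanishes on all of $S\cup[2]S$.

*Invariance.* The polynomials $G$ and $G\circ[2]$ have degrees at most $D$ and $4D$, and more than $4D^2$ common zeros. By Bézout's theorem and the irreducibility of $G$, the polynomial $G$ divides $G\circ[2]$.

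Take a point of $S$ with parameter $u_0\ne0$. By (4.1), $G(\alpha(u),\beta(u))$ vanishes at $4^ju_0$ for all $j\ge0$. A non-zero convergent series has only finitely many zeros in a closed disc. This contradicts Lemma 4.1. ∎

### 4.3. Proof of Theorem 1.1(b)

Form $\mathcal C$ with the constant $c$ of Proposition 3.3.

Each $\mathbb Q_q$ has finitely many quadratic extensions, and over each of them the points with non-singular reduction form a subgroup of finite index. Hence there is $m\ge1$, independent of $d$, such that (2.1) applies to every non-zero point of $mE^d(\mathbb Q)$. Enlarging $m$, we may make the logarithms of these points as small as we wish.

Let $d$ be exceptional, and let $P$ be $m$ times a generator of $E^d(\mathbb Q)$ modulo torsion. Write $x(P)=a/b$ in lowest terms, and put $u=(\log P)^2\in p^\nu\mathbb Z_p$. By (2.1) and Proposition 3.3,
$$\log_p(\beta(u)/b)=0 .$$
Moreover $|\beta(u)|_p=|u|_p=|x(P)|_p^{-1}=|b|_p$. Therefore
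$$(\alpha(u),\beta(u))=\zeta\cdot(a,b)\qquad\text{with }\zeta^{p-1}=1 .$$

The map $[p-1]$ is homogeneous of degree $(p-1)^2$. So $Q_d=[p-1](a,b)$ is an integer point of $\mathcal C$. Its height is $O(R_d+1)$, since the naive and Néron–Tate heights on $E(\overline{\mathbb Q})$ differ by a bounded amount.

The ratio of the coordinates of $Q_d$ is $x=x((p-1)P)$, and $x^3+Ax+B\in d\,\mathbb Q^{\times2}$. Thus $Q_d$ determines $d$, and Proposition 4.2 completes the proof. ∎

## 5. Quadratic twists: regulators

### 5.1. A twisted first moment

Put $N_0=8N$ and $\lambda(n)=a_n(E)/\sqrt n$. Let $\mathcal A$ be the set of integers of a fixed sign in a fixed invertible class modulo $N_0$ which is $1$ modulo $4$. The root number of $E^d$ is constant on the squarefree $d\in\mathcal A$, and we suppose it is $-1$. Write $\chi_d=(\frac d\cdot)$.

Fix a smooth function $\Phi\ge0$, compactly supported in $(0,\infty)$, with $\Phi\ge1$ on $[1,2]$. For $u\ge1$ prime to $N_0$ put
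$$S(u)=\sum_{d\in\mathcal A\ \mathrm{squarefree}}L'(E^d,1)\,\chi_d(u)\,\Phi(|d|/X).$$

For primes $q\nmid N_0$, let $\xi_q$ be independent random variables, equal to $0$ with probability $1/(q+1)$ and otherwise equally likely to be $\pm1$. Put
$$L_q(s,\xi)=\big(1-\lambda(q)\xi q^{-1/2-s}+\xi^2q^{-1-2s}\big)^{-1},\qquad Z_u(s)=\prod_{q\nmid N_0}\mathbf E\big[\xi_q^{\,\mathrm{ord}_qu}L_q(s,\xi_q)\big].$$
In the analytic normalisation, $Z_u(s)$ is $L(1+2s,\mathrm{Sym}^2E)$ times an Euler product which converges absolutely for $\mathrm{Re}\,s>-1/4$. That product is $O(u^{O(1)})$ for $\mathrm{Re}\,s\ge-1/8$.

**Lemma 5.1.** There are $\delta,C>0$ and a function $J$, holomorphic near $0$ and independent of $u$ and $X$, such that
$$S(u)=X\cdot\frac{d}{ds}\Big(X^sJ(s)Z_u(s)\Big)\Big|_{s=0}+O(u^CX^{1-\delta}).$$

*Proof.* For any $d\in\mathcal A$ put
$$A(d)=2\sum_n\frac{\lambda(n)\chi_d(n)}{\sqrt n}W\Big(\frac n{|d|}\Big),\qquad W(y)=\frac1{2\pi i}\int_{(1)}\Gamma(1+s)\Big(\frac{2\pi y}{\sqrt N}\Big)^{-s}\frac{ds}{s^2}.$$
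For squarefree $d$ the functional equation gives $A(d)=L'(E^d,1)$. Detect squarefree $d$ by $\sum_{g^2\mid d}\mu(g)$, and split the sum at $g=Y$.

*Large $g$.* Write $d=ef^2$ with $e$ squarefree, and move the integral for $A(d)$ to $\mathrm{Re}\,s=\epsilon$. The Dirichlet series there is $L(E^e,1+s)$ with the Euler factors at $f$ removed. Heath-Brown's large sieve [HB] and the approximate functional equation give
$$\sum_{|e|\le U}|L(E^e,1+s)|\ll(U(1+|s|))^{1+\epsilon}.$$
Summing over $f>Y$, the terms with $g>Y$ contribute $O(X^{1+O(\epsilon)}/Y)$.

*Poisson summation.* For $g\le Y$ write $d=g^2m$. Write $n=n_0n_1$ with $n_0\mid N_0^\infty$ and $(n_1,N_0)=1$. The value $\chi_d(n_0)$ is constant on $\mathcal A$, and the sum over $n_0$ converges absolutely. Put $r=n_1u$. Only terms with $(g,N_0r)=1$ occur. To the sum over $m$ we apply
$$\sum_{m\equiv b\ (N_0)}\Big(\frac mr\Big)F(m)=\frac{\varepsilon_r}{N_0r}\Big(\frac{N_0}r\Big)\sum_{k\in\mathbb Z}e^{2\pi i kb\bar r/N_0}\,G_k(r)\,\widehat F\Big(\frac k{N_0r}\Big).$$
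Here $r\bar r\equiv1\pmod{N_0}$, and $\varepsilon_r\in\{1,i\}$ depends on $r$ modulo $4$. The Gauss sum $G_k$ has the following properties [So, Lem. 2.3].

* It is multiplicative, and $|G_k(r)|\le r$.
* $G_0(r)=\varphi(r)$ if $r$ is a square, and $G_0(r)=0$ otherwise.
* For $k\ne0$, we have $G_k(q)=(\frac kq)\sqrt q$, and $G_k(q^j)=0$ when $j\ge\mathrm{ord}_qk+2$.

*The terms $k\ne0$.* The weight $\widehat F$ is negligible unless $n_1\le X^{1+\epsilon}$ and $|k|\le g^2un_1X^{\epsilon-1}$. Hence we may assume
$$|k|\le g^2uX^{2\epsilon},\qquad n_1\ge X^{1-\epsilon}/(g^2u).$$
Expand the dependence on $n_1$ modulo $N_0$ in Dirichlet characters $\psi$. By the properties above, the series
$$\sum_{(n_1,gN_0)=1}\lambda(n_1)\psi(n_1)G_k(n_1u)\,n_1^{-1-w}$$
is $L(E\otimes\psi(\frac k\cdot),1+w)$ times an Euler product which converges absolutely for $\mathrm{Re}\,w>0$. By the convexity bound it is $O\big((gu|k|(1+|w|))^{O(1)}\big)$ on $\mathrm{Re}\,w=\epsilon$.

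On a smooth dyadic block $n_1\asymp M$, each derivative of the weight in $\log n_1$ costs $X^{O(\epsilon)}$. Mellin inversion therefore bounds the block by $X^{1+O(\epsilon)}M^{-1/2}(gu)^{O(1)}$. The terms $k\neq0$ contribute $O(X^{1/2+O(\epsilon)}(Yu)^{O(1)})$ in all.

*The term $k=0$.* Here $r$ is a square. Extending the sum to all $g$ costs $O(X^{1+O(\epsilon)}/Y)$. We have
$$\frac{\varphi(r)}r\sum_{(g,N_0r)=1}\frac{\mu(g)}{g^2}=\prod_{q\nmid N_0}(1-q^{-2})\prod_{q\mid r}\frac q{q+1}.$$
So this term equals
$$\frac X{2\pi i}\int_{(1)}X^sJ(s)Z_u(s)\,\frac{ds}{s^2}.$$
Here $J(s)$ is a constant times the product of $\Gamma(1+s)(\sqrt N/2\pi)^s$, the integral $\int\Phi(y)y^s\,dy$, and the Euler factors at $N_0$. Move the line to $\mathrm{Re}\,s=-1/8$, and take $Y$ to be a small power of $X$. ∎

### 5.2. The typical central derivative

**Proposition 5.2.** Let $\epsilon>0$. For almost all $d\in\mathcal D$ with $w_d=-1$,
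$$L'(E^d,1)\le(\log|d|)^{1/2+\epsilon}.$$

*Proof.* After replacing $E$ by its twist by $1$, $-4$ or $\pm8$, it suffices to treat the squarefree $d$ in one set $\mathcal A$, with $X\le|d|\le2X$. Put $\mathcal H=\log\log X$ and
$$y=X^{1/\mathcal H^2},\qquad K=2\lceil5\mathcal H\rceil,$$
$$P(d)=\sum_{q\le y,\ q\nmid N_0}\frac{\lambda(q)\chi_d(q)}{\sqrt q},\qquad M(x)=\sum_{j\le K}\frac{(-x)^j}{j!}.$$
Since $K$ is even, $M>0$ on $\mathbb R$. Also
$$|M(x)-e^{-x}|\le e^{-K}(e^{3x}+e^{-3x}). \tag{5.1}$$

Let $P(\xi)$ be obtained from $P(d)$ by replacing $\chi_d(q)$ with $\xi_q$. Rankin–Selberg theory gives $\sum_{q\le y}(\lambda(q)^2-1)/q=O(1)$. For $|s|=1/\log X$, $q\le y$ and bounded real $\tau$, Taylor expansion gives
$$\mathbf E\big[|L_q(s,\xi_q)|\,e^{\tau\lambda(q)\xi_q/\sqrt q}\big]=1+\frac{(1+\tau)^2\lambda(q)^2+\lambda(q)^2-2}{2q}+O\Big(q^{-3/2}+\frac{\log q}{q\log X}\Big).$$
Consequently
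$$\mathbf E\Big[e^{\tau P(\xi)}\prod_{q\le y}|L_q(s,\xi_q)|\Big]\ll(\log y)^{((1+\tau)^2-1)/2}.$$
Taking $\tau=-1,\pm3$ and using (5.1), we obtain
$$\mathbf E\Big[M(P(\xi))\prod_{q\le y}L_q(s,\xi_q)\Big]\ll(\log y)^{-1/2}. \tag{5.2}$$
The Rankin–Selberg estimate also shows that $Z_1(s)/\prod_{q\le y}\mathbf E[L_q(s,\xi_q)]$ is bounded on this circle.

Now $M(P(d))$ is a linear combination of values $\chi_d(u)$ with $u\le y^K=X^{o(1)}$. The sum of the absolute values of its coefficients is $X^{o(1)}$. Apply Lemma 5.1 to each term, and estimate the derivative by Cauchy's formula on $|s|=1/\log X$. By (5.2),
$$\sum_{d}L'(E^d,1)\,M(P(d))\,\Phi(|d|/X)\ll X\log X\,(\log y)^{-1/2}=X\mathcal H(\log X)^{1/2}.$$

Every term on the left is non-negative, by the Gross–Zagier formula and the non-negativity of central values. So
$$L'(E^d,1)M(P(d))\le\mathcal H^2(\log X)^{1/2}$$
for almost all $d$.

Finally, $y=X^{o(1)}$, so orthogonality of characters gives $\sum_dP(d)^2\ll X\mathcal H$. Thus $|P(d)|\le\mathcal H^{2/3}$ for almost all $d$. For such $d$, (5.1) gives $M(P(d))\ge\frac12e^{-\mathcal H^{2/3}}$. The proposition follows. ∎

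### 5.3. The typical regulator

**Proposition 5.3.** Assume (BSD), and that $\mathbb Q(E[2])/\mathbb Q$ is not cyclic of degree three. For almost all $d\in\mathcal D$ with $r_d=1$,
$$R_d\le|d|^{1/2}(\log|d|)^{-1/20}.$$

*Proof.* At a prime $q\mid d$ with $q\nmid2N$, the curve $E^d$ has reduction type $I_0^*$ and Tamagawa number $\#E(\mathbb F_q)[2]$. Let $\mathrm{Tam}(d)$ be the product of these numbers.

By the theorems of Chebotarev and Turán–Kubilius, $\log\mathrm{Tam}(d)$ has normal order $\kappa\log\log|d|$. Here $\kappa$ is the average of $\log\#E[2]^g$ over $g\in\mathrm{Gal}(\mathbb Q(E[2])/\mathbb Q)$. If this group has order $1$, $2$ or $6$, then $\kappa/\log2$ equals $2$, $3/2$ or $5/6$ respectively. In each case $\kappa>0.57$.

The real period of $E^d$ is $\gg|d|^{-1/2}$, and its torsion subgroup has bounded order. So (BSD) gives
$$R_d\ll|d|^{1/2}L'(E^d,1)/\mathrm{Tam}(d).$$
Now apply Proposition 5.2 with $\epsilon=1/100$. ∎

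**Remark 5.4.** For a cyclic cubic extension $\kappa=\frac23\log2<\frac12$, and the argument gives no saving.

## 6. Non-vanishing and the main conjecture

### 6.1. Proof of Theorem 1.2

(a) Consider $d\in\mathcal D$ with $X\le|d|\le2X$ and $w_d=-1$. By (GF) and Proposition 5.3, all but $o(X)$ of them satisfy
$$r_d=1,\qquad R_d\le2X^{1/2}(\log X)^{-1/20}.$$
By Theorem 1.1(b), at most $O(X(\log X)^{-1/10})$ of these have $\mathcal L_d=0$. Summing over dyadic ranges proves (a).

(b) By (GF), almost all $d$ with $w_d=+1$ have $r_d=0$. Under (nd), Theorem 1.1(a) gives $\mathcal L_d\ne0$ for all such $d$. Together with (a), this proves (b). ∎

### 6.2. Proof of Corollary 1.3

We have $w_d=w(E)\chi_d(-N)$. Since $N$ is not a square and $p\nmid N$, each sign occurs with density $1/2$ in $\mathcal D$.

Fix local conditions at the primes dividing $2Np$ which give $w_d=(-1)^{r(E,p)}$. By Friedberg and Hoffstein [FH], infinitely many $d\in\mathcal D$ satisfying them have the least analytic rank allowed by the sign, namely $r_d=r(E,p)$. Under (GF), almost all $d$ of this sign do. Now apply Theorem 1.1(a). ∎

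### 6.3. Proof of Corollary 1.4

By Proposition 3.1, $X_d$ is torsion and the hypothesis (nv) holds. Under (nv) and the stated conditions on $p$ and $E[p]$, the equality of ideals is [BSTW, Cor. 9.23(b)]. ∎

## References

[BP] E. Bombieri and J. Pila, *The number of integral points on arcs and ovals*, Duke Math. J. 59 (1989).

[BPR] D. Bernardi and B. Perrin-Riou, *Variante $p$-adique de la conjecture de Birch et Swinnerton-Dyer (le cas supersingulier)*, C. R. Acad. Sci. Paris 317 (1993).

[BSTW] A. Burungale, C. Skinner, Y. Tian and X. Wan, *Zeta elements for elliptic curves and applications*, arXiv preprint (2024).

[FH] S. Friedberg and J. Hoffstein, *Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$*, Ann. of Math. 142 (1995).

[HB] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995).

[Iw] H. Iwaniec, *On the order of vanishing of modular $L$-functions at the critical point*, Sém. Théor. Nombres Bordeaux 2 (1990).

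[Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).

[MST] B. Mazur, W. Stein and J. Tate, *Computation of $p$-adic heights and log convergence*, Doc. Math., Extra Vol. (2006).

[OA] OpenAI, *Exact Birch–Swinnerton-Dyer formula from low Selmer corank*, preprint (2026), github.com/openai/math.

[PR] B. Perrin-Riou, *Fonctions $L$ $p$-adiques d'une courbe elliptique et points rationnels*, Ann. Inst. Fourier 43 (1993).

[RS] M. Radziwiłł and K. Soundararajan, *Moments and distribution of central $L$-values of quadratic twists of elliptic curves*, Invent. Math. 202 (2015).

[Ru] K. Rubin, *Abelian varieties, $p$-adic heights and derivatives*, in Algebra and Number Theory (Essen, 1992), de Gruyter (1994).

[Sm] A. Smith, *The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture*, arXiv preprint (2025).

[So] K. Soundararajan, *Nonvanishing of quadratic Dirichlet $L$-functions at $s=1/2$*, Ann. of Math. 152 (2000).

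[Su] A. Surroca, *Valeurs algébriques de fonctions transcendantes*, Int. Math. Res. Not. (2006).
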